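\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\KE{{\mathrm{KE}}}
\def\KRS{{\mathrm{KRS}}}
\def\SE{{\mathrm{SE}}}

\title[Counting del Pezzo $\CC^*$-surfaces with canonical metrics]
{Counting log del Pezzo $\CC^*$-surfaces with K\"ahler-Einstein metrics, solitons and Sasaki-Einstein links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14L30, 14J26, 32Q20}

\begin{document}

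\begin{abstract}
We determine how the numbers of non-toric log del Pezzo $\CC^*$-surfaces with a K\"ahler-Einstein metric, a K\"ahler-Ricci soliton or a Sasaki-Einstein anticanonical link grow as the bound on the singularities is relaxed. Among the $1/k$-log canonical surfaces, all three properties become exponentially rare. In contrast, almost all surfaces are K\"ahler-Einstein when ordered by Gorenstein index. In Picard number one we solve the three existence problems for every Gorenstein index and obtain asymptotic formulae. We also find all pairs of Picard number and number of moduli for which a soliton forces a Sasaki-Einstein link.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{log del Pezzo $\CC^*$-surface} we mean a normal complex projective surface $X$ with quotient singularities, ample anticanonical class and an effective action of~$\CC^*$. One may ask whether $X$ carries a \emph{K\"ahler-Einstein metric}, whether it carries a \emph{K\"ahler-Ricci soliton}, and whether the link of its anticanonical cone carries a \emph{Sasaki-Einstein metric}. We then say that $X$ is KE, KRS or SE, respectively. The first property implies the other two. As the toric case is understood, all our surfaces are non-toric. They come in families, parametrized by the critical values of the quotient map to $\PP_1$, and each of the three properties depends only on the family.

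Equivariant $K$-stability for torus actions of complexity one was made explicit by Ilten and S\"u\ss~\cite{IlSu2}, and Cable and S\"u\ss~\cite{CaSu} treated the Gorenstein surfaces. Building on the classifications~\cite{HHSp,HHHS}, H\"attig, Hausen and S\"u\ss~\cite{HHSu} examined two finite classes by computer. Of the $81872$ families of $1/3$-log canonical surfaces, $523$ are KE, $23361$ are KRS and $23921$ have a $K$-polystable cone. For the $19744$ families of Picard number one and Gorenstein index at most $65$, the corresponding numbers are $292$, $8610$ and $8745$; see~\cite[Thms.~1.1,~1.2]{HHSu}.

The purpose of this article is to remove the bounds $1/3$ and $65$. It turns out that the proportions seen in the two finite classes do not persist. Our proofs need no machine computation. As in the existence theorems we rely on, metrics on singular spaces are understood in the pluripotential sense. By Li's theorem~\cite{Li}, SE is then equivalent to $K$-polystability of the cone.

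The first result concerns \emph{$1/k$-log canonical} surfaces, those with all log discrepancies at least $1/k$. We write $A \ll B$ for $A = O(B)$ and $A \asymp B$ for $A \ll B \ll A$.

\begin{theorem}
\label{thm:lc}
Let $\mu(k)$ be the number of families of non-toric $1/k$-log canonical del Pezzo $\CC^*$-surfaces and let $\mu_\KE(k)$, $\mu_\KRS(k)$, $\mu_\SE(k)$ count those with the respective property. Then, for $k \to \infty$,
\[
\log \mu_\KE(k) \asymp k^{2/3},
\qquad
\mu_\KRS(k) \sim \mu_\SE(k),
\qquad
\log \mu_\KRS(k) \asymp k,
\]
\[
2^{k - O(\sqrt{k})} \ \le \ \mu_\KRS(k) \ \le \ \mu(k)^{1/2} \, e^{O(k^{2/3})}.
\]
In particular, the proportion of families that are KRS or SE is at most $2^{-k+O(k^{2/3})}$.
\end{theorem}

Ordering the same surfaces by their Gorenstein index produces the opposite picture. The Picard number is unrestricted here as well.

\begin{theorem}
\label{thm:index}
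Let $\lambda(N)$ be the number of families of non-toric log del Pezzo $\CC^*$-surfaces of Gorenstein index at most $N$. For $\bullet = \KE, \KRS, \SE$, let $\lambda_\bullet(N)$ count those with property $\bullet$. Then, in all three cases,
\[
\lambda_\bullet(N) \sim \lambda(N) \sim \frac{e^{\pi\sqrt{8N/3}}}{16\pi\sqrt{2N}},
\qquad
\log \bigl(\lambda(N) - \lambda_\bullet(N)\bigr) = \pi\sqrt{2N} + O(N^{1/3}\log^2 N).
\]
\end{theorem}

Now let $X$ be of Picard number one. We say that $X$ is of \emph{type $(p,q)$}, where $p \ge q \ge 2$, if its Cox ring is defined by the relation $T_1T_2+T_3^p+T_4^q$. Source and sink of $X$ are then cyclic quotient points, and $t \ge 1$ denotes the ratio of their orders. Put
\[
\varphi_1(s) := \frac{e^s-1}{s},
\qquad
\varphi_2(s) := \frac{e^s-1-s}{s^2},
\qquad
\eta(s) := e^s - 2\varphi_1(s).
\]
Set $\Theta(1) := 2$. For $t>1$ take the unique $x>0$ with $\eta(x) = \eta(-tx)$ and set
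\[
\Theta(t) \ := \ \frac{\varphi_1(x)-\varphi_1(-tx)}{\varphi_2(x)-\varphi_2(-tx)} - 1 .
\]

\begin{theorem}
\label{thm:rho1}
Let $X$ be a non-toric log del Pezzo $\CC^*$-surface of Picard number one and arbitrary Gorenstein index.
\begin{enumerate}
\item If $X$ is not of any type $(p,q)$, then it is KRS and SE.
\item If $X$ is of type $(p,q)$, then it is SE if and only if $p/q<2$, and it is KRS if and only if $p/q < \Theta(t)$. The function $\Theta$ decreases strictly from $2$ to $1/(x_0-1) = 1.684\ldots$, where $x_0>0$ solves $(2-x_0)e^{x_0} = 2$.
\item $X$ is KE if and only if it belongs to one of the seven series of Proposition~\ref{prop:KE}.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:rho1count}
Let $\nu(N)$, $\nu_\KE(N)$, $\nu_\KRS(N)$, $\nu_\SE(N)$ be the numbers of non-toric families of Picard number one and Gorenstein index at most $N$, in total and with the respective property. Then
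\[
\nu_\KE(N) \ = \ \frac{65}{8\pi^2} \, N \log N + O(N).
\]
Each of $\nu_\KRS(N)$, $\nu_\SE(N)$ and $\nu(N)$ equals $CN^2 + O(N^{3/2+\varepsilon})$ for every $\varepsilon>0$, where $C > 5/8$ is given by the series~\eqref{eq:C}.
\end{theorem}

Thus, the limiting proportions are the following.

\medskip
\begin{center}
\begin{tabular}{l|c|c|c}
& KE & KRS & SE \\ \hline
all Picard numbers, by log discrepancy & 0 & 0 & 0 \\ \hline
Picard number one, by Gorenstein index & 0 & 1 & 1 \\ \hline
all Picard numbers, by Gorenstein index & 1 & 1 & 1
\end{tabular}
\end{center}
\medskip

\noindent
We do not determine the growth constants in Theorem~\ref{thm:lc}, and we do not claim that the exponent $3/2$ in Theorem~\ref{thm:rho1count} is optimal.

Our last topic is the implication from KRS to SE, which Mabuchi and Nakagawa~\cite{MaNa} proposed for Fano manifolds; see~\cite{ALL} for an asymptotic version. In~\cite{HHSu} it is checked for Picard number one up to Gorenstein index $65$, and eleven singular counterexamples of higher Picard number are found. We determine its exact range.

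\begin{theorem}
\label{thm:geography}
Consider $d$-dimensional families of non-toric log del Pezzo $\CC^*$-surfaces of Picard number $\rho$. If $\rho \le d+1$, in particular if $\rho=1$, then KRS implies SE. For every $d \ge 0$ and every $\rho \ge d+2$, infinitely many of these families are KRS but not SE.
\end{theorem}

\tableofcontents

\section{Defining data of $\CC^*$-surfaces}

We recall the combinatorial description of our surfaces. It is convenient to pass from the defining matrices of~\cite[Sec.~5.4]{ADHL} and~\cite{HHSp,HHSu} to the divisorial polytopes of~\cite{IlSu1,IlSu2,CaSu}.

\begin{construction}
A \emph{piece} is an affine function $(1+du)/l$ with coprime integers $l \ge 1$ and $d$. We also denote it by $(l,d)$; it is determined by its slope. A \emph{datum} consists of an interval $I=[-a,b]$ with $a,b \in \QQ_{>0}$ and functions
\[
f_i \colon I \to \mathbb{R},
\qquad
f_i(u) \ = \ \min_{1 \le j \le n_i} \frac{1+d_{ij}u}{l_{ij}},
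\qquad i = 0, \ldots, r, \quad r \ge 2,
\]
where each of the $n_i$ distinct pieces equals $f_i$ on a subinterval of positive length. With
\[
L_i \ := \ \max_j l_{ij},
\qquad\qquad
\delta \ := \ 2 + \sum_{i=0}^r (f_i-1),
\]
we require $n_iL_i \ge 2$ for all $i$, that $\delta>0$ on the interior of $I$, and that each end point of $I$ is a zero of $\delta$ or has absolute value one. Data are \emph{equivalent} if they are related by permuting the $f_i$, by adding integral linear functions of sum zero to the~$f_i$, and by the reflection $u \mapsto -u$.
\end{construction}

\begin{remark}
\label{rem:dictionary}
The families of non-toric log del Pezzo $\CC^*$-surfaces correspond bijectively to the equivalence classes of data. Here the $l_{ij}$, $d_{ij}$ are the entries of the defining matrix, and the $i$-th critical fibre of $\pi \colon X \dashrightarrow \PP_1$ is $\sum_j l_{ij}D_{ij}$. The end points of $I$ with $\delta>0$ represent the curves $D^\pm$ of fixed points. Indeed, $I$ and the $f_i-1$ describe the divisorial polytope of
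\[
-\mathcal{K}_X \ = \ -\pi^*\mathcal{K}_{\PP_1} + \sum (1-l_{ij})D_{ij} + \sum D^\pm .
\]
In these terms, the standard formulae from the references above read as follows.
\begin{enumerate}
\item The family has dimension $r-2$. The Picard number is $\sum (n_i-1)$ plus the number of end points with $\delta>0$.
\item The divisor $\iota\mathcal{K}_X$ is Cartier if and only if all vertices of the graphs of the $f_i$, end points included, lie in $\iota^{-1}\ZZ^2$.
\item The two invariant prime divisors over $X$ dominating $\PP_1$ have log discrepancies $a$ and $b$. Those over the $i$-th critical value correspond to coprime pairs $(l,d)$ with $l \ge 1$ and have log discrepancy
\[
A_i(l,d) \ = \ \max_{u \in I} \ (lf_i(u)-du) \ \ge \ l/L_i .
\]
All other invariant ones have log discrepancy at least one. So $X$ is $1/k$-log canonical if and only if $a$, $b$ and all $A_i(l,d)$ are at least $1/k$.
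\end{enumerate}
\end{remark}

\begin{example}
The surface of~\cite[Thm.~1.4]{HHSu} has Picard number two and Gorenstein index $20$. Its datum is
\[
I = [-\tfrac12,1],
\quad
f_0 = \min\left(\tfrac{1+3u}{2},1-u\right),
\quad
f_1 = \min(1,1-u),
\quad
f_2 = \tfrac{1+u}{2}.
\]
\end{example}

\begin{remark}
\label{rem:basic}
Order the fibres such that $L_0 \ge L_1 \ge \cdots$. We have $f_i(0)=1/L_i$ and $\delta(0)>0$. Thus $L_i=1$ for $i \ge 3$, and either $L_2=1$ or $(L_0,L_1,L_2)$ is one of the \emph{platonic triples}
\[
(q,2,2), \quad (3,3,2), \quad (4,3,2), \quad (5,3,2).
\]
For a reduced critical fibre, $f_i$ has two pieces. They meet at $u=0$, where the slope drops by a positive integer $k_i$, the \emph{bend} of $f_i$. The function $\delta$ is concave and non-negative, and its affine parts have constant term at most two. Hence all its slopes lie in $[-2/b,2/a]$, and
\begin{equation}
\label{eq:bend}
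\sum_{L_i=1} k_i \ \le \ \delta(0) \left(\frac1a+\frac1b\right).
\end{equation}
Suppose $a,b \ge 1/k$ with an integer $k \ge 1$. Then $L_1 \le 4k$; for $L_2=1$ this follows from~\eqref{eq:bend} and $\delta(0) \le 2/L_1$. Moreover, if the pieces of every $f_i$ are known up to adding an integral linear function to $f_i$, then only $O(k)$ families are possible: there are $O(k)$ choices for the first slope of $\delta$, and then at most two for each of $a$ and $b$.
\end{remark}

\section{Comparing the stability conditions}

We write the criteria for KRS and SE as one system of inequalities, evaluated for two different measures, and then compare these measures.

\begin{construction}
Given a datum, consider the weights $w = e^{-\xi u}$ and $w = (1+\xi u)^{-4}$, the latter for $1+\xi u>0$ on $I$. In each case there is a unique $\xi$ with $\int_I u \, \delta w \, du = 0$. It minimizes the proper, strictly convex function $\int_I \delta e^{-\xi u}du$ or $\int_I \delta (1+\xi u)^{-3}du$, respectively. We denote by $E_\KRS$ and $E_\SE$ the expectations for the resulting probability measures proportional to $\delta w \, du$.
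\end{construction}

The next statement reformulates known criteria. For the role of the second weight in general, see~\cite{AJL,Li}.

\begin{proposition}
\label{prop:crit}
Let $\bullet$ be KRS or SE. Then $X$ has property $\bullet$ if and only if
\begin{equation}
\label{eq:crit}
E_\bullet(\delta) \ < \ 2E_\bullet(f_\kappa)
\end{equation}
holds for $\kappa = 0, \ldots, r$. For a given $\kappa$, this inequality holds automatically if two other fibres are non-reduced. The surface $X$ is KE if and only if it is KRS and $\int_I u \, \delta \, du=0$.
\end{proposition}

\begin{proof}
Put $c_i := 1-E_\bullet(f_i)$. Jensen's inequality gives $c_i \ge 1-1/L_i$, strictly so if $n_i>1$. In particular $c_i>0$. Moreover, $\sum c_i = 2 - E_\bullet(\delta) < 2$. Now~\eqref{eq:crit} means $c_\kappa < \sum_{i \ne \kappa} c_i$. This holds if two other fibres are non-reduced. It also holds for non-critical fibres, where $f_\kappa=1$.

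By~\cite[Props.~4.6, 5.3, 5.4]{HHSu}, every non-product special equivariant test configuration of $X$ or of its cone belongs to a fibre $\kappa$ of $\pi$, and a fibre does yield special configurations if at most one other fibre is non-reduced. The limit is the toric surface with moment polygon
\[
\mathcal{B}_\kappa \ = \ \{(u,v); \ u \in I, \ f_\kappa(u)-\delta(u) \le v \le f_\kappa(u)\}
\]
or the cone over it; compare~\cite[Sec.~2]{CaSu}. The volume function of this cone is proportional to $\int_{\mathcal{B}_\kappa}(1+\xi_1u+\xi_2v)^{-3}du\,dv$. Thus, in both cases, the polystability conditions of~\cite[Thms.~6.6, 6.12]{HHSu} fix $\xi$ as above and ask that, for all special $\kappa$,
\[
0 \ < \ \int_{\mathcal{B}_\kappa} v \, w \, du\,dv \ = \ \int_I \left(f_\kappa - \frac{\delta}{2}\right) \delta w \, du .
\]
This is~\eqref{eq:crit}. Polystability is equivalent to existence by~\cite[Thm.~6.6]{HHSu} for solitons and by~\cite[Thm.~2.9]{Li} for cones. The last assertion is~\cite[Thm.~6.2]{HHSu}.
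\end{proof}

\begin{remark}
\label{rem:three}
A surface with three non-reduced fibres is KRS and SE; see also~\cite[Sec.~2]{CaSu} and~\cite[Thm.~5.3]{Wa}. The same holds if there are two irreducible double fibres, as both have $c_i=1/2$.
\end{remark}

We use the following form of the cut criterion of Karlin and Novikoff~\cite{KaNo}.

\begin{lemma}
\label{lem:cut}
Let $W_1,W_2$ be continuous probability densities with equal means on a compact interval, such that $\{W_2<W_1\}$ is an interval. Then $\int \phi W_1 \le \int \phi W_2$ for every continuous convex function $\phi$. The inequality is strict if $\phi$ is strictly convex and $W_1 \ne W_2$.
\end{lemma}

\begin{proof}
Assume $W_1 \ne W_2$. Subtracting an affine function, we arrange that $\phi$ vanishes at both ends of $\{W_2<W_1\}$. Then $\phi \cdot (W_2-W_1) \ge 0$ everywhere.
\end{proof}

We call $\delta$ a \emph{tent} if $\delta = \delta(0)\min(1+u/a,1-u/b)$. Its \emph{ratio} is $t = \max(a/b,b/a)$.

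\begin{proposition}
\label{prop:compare}
Every datum satisfies
\[
E_\KRS(\delta) \ \ge \ E_\SE(\delta) \ \ge \ \tfrac23 \, \delta(0).
\]
For a tent, the second inequality is an equality.
\end{proposition}

\begin{proof}
Both measures have mean zero, and the quotient of the SE density by the KRS density is log-convex. So Lemma~\ref{lem:cut} applies to $\phi=-\delta$ and gives the first inequality. For the second one, substitute $z = u/(1+\xi u)$ and $\tilde\delta(z) = \delta(u)/(1+\xi u)$. This takes affine functions to affine functions, hence $\tilde\delta$ is concave. The condition on $\xi$ becomes $\int z \tilde\delta \, dz = 0$, and
\[
E_\SE(\delta) \ = \ \frac{\int \tilde\delta^2 dz}{\int (1-\xi z)\tilde\delta \, dz} \ = \ \frac{\int \tilde\delta^2 dz}{\int \tilde\delta \, dz}.
\]
This is twice the height of the barycenter of the convex region under $\tilde\delta$, hence at least $\frac23\max\tilde\delta \ge \frac23\delta(0)$. For a tent, the region is a triangle of height $\delta(0)$.
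\end{proof}

\begin{corollary}
\label{cor:obstruction}
Let $X$ be KRS or SE and $L_0 \ge L_1 \ge \cdots$. Then $L_0\delta(0)<3$. In particular, $L_2=1$ implies $L_0<2L_1$, and $X$ cannot have exactly one non-reduced fibre.
\end{corollary}

\begin{proof}
We have $\frac23\delta(0) \le E_\bullet(\delta) < 2E_\bullet(f_0) \le 2/L_0$. For $L_2=1$, use $\delta(0)=1/L_0+1/L_1$.
\end{proof}

\begin{proposition}
\label{prop:tent}
A tent of ratio $t$ satisfies $E_\KRS(\delta) = \theta(t)\delta(0)$, where $\theta := 2/(1+\Theta)$. The function $\theta$ increases strictly from $2/3$ to $2-2/x_0 < 3/4$.
\end{proposition}

\begin{proof}
The case $t=1$ is clear. Let $b=ta>a$. Then $\xi>0$. Put $x := \xi a$, $y := \xi b$ and $W(v) := xe^{xv}+ye^{-yv}$ for $0 \le v \le 1$. Substituting $u=-av$ and $u=bv$ on the two sides of the origin, we obtain
\[
\frac{E_\KRS(\delta)}{\delta(0)}
\ = \ \frac{\int_0^1 (1-v)^2W\,dv}{\int_0^1 (1-v)W\,dv}
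\ = \ 2\,\frac{\varphi_2(x)-\varphi_2(-y)}{\varphi_1(x)-\varphi_1(-y)} ,
\]
and the condition on $\xi$ becomes $\int_0^1 v(1-v)W'\,dv=0$. By partial integration, it says that the normalized density $W$ has mean $1/2$. It also says $\eta(x)=\eta(-y)$, because
\[
1+\eta(s) = s^2\int_0^1 v(1-v)e^{sv}dv,
\qquad
1+\eta(-y) = \int_0^y v\left(1-\frac{v}{y}\right)e^{-v}dv .
\]
This proves the formula. Moreover, $\eta(-y)$ increases from $-1$ to $0$ for $y>0$, and so does $\eta(x)$ for $0<x<x_0$. So $x$ is an increasing function of $y \in (0,\infty)$ with $x<y$ and limit $x_0$. The continuous function $t=y/x$ of $y$ is injective by uniqueness of $\xi$, and tends to infinity with $y$. Hence it is increasing.

For $1<t_1<t_2$, let $W_1,W_2$ be the normalized densities. Then $W_2-W_1$ is an exponential sum with exponents $-y_2<-y_1<x_1<x_2$ and signs $+,-,-,+$. By Descartes' rule it has at most two real zeros, so it is negative precisely on an interval. Lemma~\ref{lem:cut} with $\phi=2(1-v)^2$ yields $\theta(t_1)<\theta(t_2)$. The limits for $y \to 0$ and $y \to \infty$ follow from the formula, using $\varphi_1(x_0)=1/(2-x_0)$ and $x_0 = 1.5936\ldots$
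\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geography}]
There are $d+3$ critical fibres. If $\rho \le d+1$, then at least two of them are irreducible, hence non-reduced. So~\eqref{eq:crit} is automatic for the reducible fibres. For an irreducible one, its right hand side is $2/L_\kappa$ for both measures. Proposition~\ref{prop:compare} shows that KRS implies SE.

Now let $n := \rho-d \ge 2$. We first construct a model with real coefficients. Fix a tent $T$ of height one and ratio $t>1$, and write $\theta=\theta(t)$. As $2/3<\theta<3/4$, we can choose $\gamma$ with
\[
\frac{1-\theta}{2} \ < \ 2\gamma-1 \ < \ \frac16 \ < \ 1-\theta .
\]
Put $f := \gamma - \frac34(1-T)$ and $g := 1-\gamma-\frac14(1-T)$, so that $\delta := f+g = T$. Using $E_\KRS(T)=\theta$ and $E_\SE(T)=2/3$, the three inequalities turn into
\begin{equation}
\label{eq:model}
E_\KRS(\delta) < 2E_\KRS(f),
\qquad
E_\SE(\delta) > 2E_\SE(f),
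\qquad
E_\KRS(\delta) < 2g(0).
\end{equation}
We always take $I = \{f+g \ge 0\}$. Then~\eqref{eq:model} persists under small changes of the affine parts of $f$ and $g$, under rescaling $u$, and under multiplying $f$ and $g$ by a common positive constant.

Cut off the corner of $f$ slightly, so that $f$ has exactly $n$ affine parts. Next multiply $f$ and $g$ by a small constant. Since the quotients of consecutive primes tend to one, a small relative change makes the constant terms of $f$ equal to $1/l_1,\ldots,1/l_n$ and both constant terms of $g$ equal to $1/q$, with primes $l_j,q$. Finally rescale $u$ such that the slopes are multiplied by a large number. Moving each slope by at most one is now a small change. So we may assume that the slopes of $f$ lie in $1/l_j+\ZZ$ and those of $g$ in $1/q+\ZZ$.

Put $f_0 := f$ and $f_1 := (1+u)/q$. Then $g-f_1$ is a minimum of two integral linear functions with arbitrarily large bend. We split it as $\sum_{i=2}^{d+2}(f_i-1)$ with reduced critical fibres. This gives infinitely many families of dimension $d$ and Picard number $(n-1)+(d+1)=\rho$. Condition~\eqref{eq:crit} is automatic for $\kappa \ge 2$. By~\eqref{eq:model}, these families are KRS but not SE.
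\end{proof}

\section{Picard number one}

In this section and the next, we number the fibres as in the following remark.

\begin{remark}
\label{rem:rho1}
By Remarks~\ref{rem:dictionary} and~\ref{rem:basic}, there are two kinds of data of Picard number one.

In the \emph{parabolic case} there are three critical fibres, all irreducible, and we may assume $b=1$ and $\delta=\ell+mu$ with $a=\ell/m$. For the four kinds of platonic triples, $1/\ell$ equals $q,6,12,30$, and $m \in \ell\ZZ$. Thus $1/a$ is an integer.

In the \emph{elliptic case}, $\delta$ vanishes at both ends, $f_0$ has two pieces with multiplicities $l \ge l'$, and $f_1,\ldots,f_r$ are single pieces with multiplicities $2 \le l_1 \le \cdots \le l_r$ and slopes $s_1,\ldots,s_r$. After reflecting if necessary,
\[
\delta = \min(\ell+mu, \, \ell'-m'u),
\qquad
\ell = \frac1l+\chi,
\quad
\ell' = \frac{1}{l'}+\chi,
\quad
\chi := 1-\sum_{i \ge 1}\left(1-\frac{1}{l_i}\right).
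\]
We have $a=\ell/m$ and $b=\ell'/m'$, and the corner lies at $u_0 = (\ell'-\ell)/(m+m')$. The slopes of $f_0$ are $m-\sigma$ and $-m'-\sigma$, where $\sigma := \sum s_i$. So $m$, $m'$ and the $s_i$ modulo $\ZZ$ determine the family. The tuple $(l,l';l_1,\ldots,l_r)$ has $r \le 3$. It has all entries at most five, or it is one of
\[
(1,1;q,p), \quad (l,l';2,2), \quad (2,1;2,q), \quad (2,2;2,q), \quad (1,1;2,2,q).
\]
The first of these is type $(p,q)$. We call the second one the \emph{dihedral type}. The last three have $\ell=1/q$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:rho1}]
Outside the types $(p,q)$ there are three non-reduced fibres, and Remark~\ref{rem:three} applies. For type $(p,q)$, the function $\delta$ is a tent of height $1/p+1/q$. Source and sink have orders $pqm$ and $pqm'$, so the tent has ratio $t$. Proposition~\ref{prop:crit} reduces to the single condition $E_\bullet(\delta)<2/p$. Propositions~\ref{prop:compare} and~\ref{prop:tent} now give the second assertion. The third one is proved next.
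\end{proof}

\begin{proposition}
\label{prop:KE}
The KE families of Picard number one are precisely the following elliptic ones with $m=m'$. Here $n$ is a positive integer, which is odd in Series~3 to~7. Each family occurs once.

\medskip
\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|l|l}
& $m$ & $s_1,\ldots,s_r$ & parameters & Gorenstein index \\ \hline
1 & $d/l$ & $\frac12,-\frac12$ & $d,l \ge 1$ coprime & $dl\gcd(d,2)$ \\
2 & $n$ & $\frac dp,-\frac dp$ & $p \ge 3$, \ $d \in (\ZZ/p)^*/\langle -1\rangle$ & $np^2/\gcd(2p,np+2)$ \\
3 & $n/2$ & $\frac dp,\frac12-\frac dp$ & $4 \mid p$, \ $d \in (\ZZ/p)^*/\langle -1,\frac p2-1\rangle$ & $np^2/\gcd(8,p+4)$ \\
4 & $n/2$ & $\frac13,-\frac13$ & & $18n$ \\
5 & $n/2$ & $\frac12,\frac13$ & & $9n$ \\
6 & $n/2$ & $\frac12,\frac12,\frac12$ & & $n$ \\
7 & $n/2$ & $\frac12,\frac13,-\frac13$ & & $9n$
\end{tabular}
\end{center}
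\end{proposition}

\begin{proof}
We examine the condition $\int u\,\delta\,du=0$. In the parabolic case it means $a=2$, which is impossible. In the elliptic case it means $b-a+u_0=0$, that is,
\begin{equation}
\label{eq:futaki}
\ell \, b \, (2a-b) \ = \ \ell' a \, (2b-a).
\end{equation}

We claim that this forces $l=l'$. For the dihedral type, $\sigma \in \ZZ$, and so $m=d/l$ and $m'=d'/l'$ in lowest terms. Write $d/d'=x/y$ in lowest terms. Then~\eqref{eq:futaki} reads $l'x(2y-x) = ly(2x-y)$. Thus $x \mid ly^2$ and $y \mid l'x^2$, which gives $x=y=1$ and $l=l'$.

For the other types, note that~\eqref{eq:futaki} has a rational solution $a/b$ only if $\ell^2-\ell\ell'+\ell'^2$ is a square. Equivalently, $(h-1)^2+3$ is a square, where $h := 2\ell'/\ell$. For $l>l'$, the possible values of $h$ are
\[
\begin{array}{c|c|c|c|c|c|c|c}
(l_1,l_2) & (2,q), \ l=2 & (2,3) & (2,4) & (2,5) & (3,3) & (3,4) & (3,5) \\ \hline
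h & q+2 & 4,5,8,10,20,50 & 6,18 & 7,12,42 & 8 & 14 & 32
\end{array}
\]
All are integers greater than two, so $(h-1)^2+3$ is not a square. The claim follows.

For $l=l'$, condition~\eqref{eq:futaki} means $m=m'$. Both of $\pm m-\sigma$ have denominator exactly $l$, and so $2l\sigma \in \ZZ$. The dihedral type gives Series~1.

For type $(p,q)$, the condition $2\sigma \in \ZZ$ yields $p \in \{q,2q\}$, and only $p=q$ is KRS. Then $\sigma \in \ZZ$ gives Series~2, while $\sigma \in \frac12+\ZZ$ requires $4 \mid p$ and gives Series~3. Reflection and exchange of $f_1,f_2$ act on $d$ by the indicated groups.

For $r=3$, the condition $2\sigma \in \ZZ$ leaves Series~6 and~7. Among the remaining tuples, $2l\sigma \in \ZZ$ leaves $(2,2;3,3)$, $(3,3;2,3)$ and $(2,2;2,4)$. Asking that $\pm m-\sigma$ have denominator $l$, we get Series~4 and~5 from the first two. The last one is impossible, since $m$ would have denominator four while $2m \in \ZZ$. All listed surfaces are KRS, hence KE.

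By Remark~\ref{rem:dictionary}, the Gorenstein index is the common denominator of $1/l$, of $a$ and of the $f_i(\pm a)$ with $i \ge 1$. In Series~1 these numbers are $1/l$, $1/d$ and $(d \pm 1)/(2d)$. In Series~2 and~3 it suffices to consider $a=2/(pm)$ and $f_1(\pm a)=(pm \pm 2d)/(p^2m)$, as $\delta(\pm a)=0$. In Series~6 we have $a=1/n$. In Series~4,~5,~7 we have $a=1/(3n)$, a value $(3n+1)/(9n)$ occurs, and $l=2,3,1$, respectively. This gives the last column.
\end{proof}

\begin{example}
Up to Gorenstein index $65$, Series~1 to~5 have $180$, $45$, $24$, $2$ and $4$ members, and Series~6 and~7 have $33$ and $4$. We recover the $255$ isolated KE surfaces and the $37$ one-dimensional KE families of~\cite[Thm.~1.2]{HHSu}.
\end{example}

\section{Counting in Picard number one}

We write $\iota$ for the Gorenstein index. We use freely that a positive integer $n$ has $O(n^\varepsilon)$ divisors; $\varepsilon>0$ is arbitrarily small and may change from line to line.

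\begin{lemma}
\label{lem:dihedral}
There are $CN^2+O(N^{1+\varepsilon})$ families of dihedral type with $\iota \le N$.
\end{lemma}

\begin{proof}
These families correspond to the unordered pairs of positive fractions $d/l$, $d'/l'$ in lowest terms, via
\[
f_0 = \min\left(\frac{1+du}{l},\frac{1-d'u}{l'}\right),
\qquad
f_{1,2} = \frac{1 \pm u}{2},
\qquad
I = \left[-\frac1d,\frac{1}{d'}\right].
\]
Write $d=cx$ and $d'=cy$ with coprime $x,y$, and put
\[
e := \gcd(l-l',x+y),
\qquad
j := \frac{ly+l'x}{e}.
\]
We compute $\iota$. The end points require $\iota=cxyn$ with an integer $n$, which must be even if $cxy$ is even. The corner of $f_0$ is $(l-l',c(x+y))/(cej)$. Now $ej$ is coprime to $xy$, and $\gcd(ej,l-l',c(x+y))=e$ because $\gcd(l,c)=1$. So the corner requires $j \mid n$. Altogether, $\iota=\omega cxyj$, where $\omega=2$ if $cxy$ is even and $j$ is odd, and $\omega=1$ otherwise.

Fix $c,x,y$ with $cxy \le N$, a divisor $e$ of $x+y$, and $\omega$. We have to count points $(l,l')$ of the lattice $\Lambda := \{l \equiv l' \bmod e\}$ in the triangle given by $l,l'>0$ and $j \le J := N/(\omega cxy)$. Its area is $e^2J^2/(2xy)$. The form $j$ is primitive on $\Lambda$, its kernel is generated by $(x,-y)$, and the side $j=J$ is $Je/(xy) \le 2J$ times this vector. So the triangle has diameter $O(J)$ with respect to a suitable basis of $\Lambda$. Hence any sublattice of finite index in $\Lambda$ has the expected number of points in it, up to $O(1+J)$ with an absolute constant.

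By M\"obius inversion, the conditions on greatest common divisors and on the parity of $j$ are expressed by a signed sum of $O(N^\varepsilon)$ such sublattices. Let $M(c,x,y)$ be the mean of the periodic function of $(l,l') \in \ZZ^2$ that equals $(e/\omega)^2$ if $\gcd(l,cx)=\gcd(l',cy)=1$ and vanishes otherwise. Summing over $e$ and $\omega$, we find
\[
\frac{M(c,x,y)}{2c^2x^3y^3}\,N^2 + O\left(\frac{N^{1+\varepsilon}}{cxy}\right)
\]
ordered pairs for given $c,x,y$. We have $M(c,x,y) \le \sum_{e \mid x+y} e \ll (xy)^{1+\varepsilon}$. So extending the sum of the main terms to $cxy>N$ costs $O(N^{1+\varepsilon})$. The pairs of two equal fractions have $dl \le N$ and contribute $O(N\log N)$. The assertion follows with
\begin{equation}
\label{eq:C}
C \ := \ \frac14 \sum_{\substack{c,x,y \ge 1 \\ \gcd(x,y)=1}} \frac{M(c,x,y)}{c^2x^3y^3}
\ > \ \frac{M(1,1,1)}{4} \ = \ \frac58 .
\end{equation}
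\end{proof}

The next lemma bounds the number of surfaces for which stability can fail. The parametrization is in the spirit of those used for sums of unit fractions, see~\cite{ElTa}.

\begin{lemma}
\label{lem:pq}
The types $(p,q)$ together contain $O(N^{3/2+\varepsilon})$ families with $\iota \le N$.
\end{lemma}

\begin{proof}
The numbers $A := \iota a$, $B := \iota b$ and $k := m+m'$ are positive integers with
\[
\iota(p+q)(A+B) \ = \ kpqAB .
\]
Put $g := \gcd(p,q)$ and $G := \gcd(A,B)$. The numbers $\iota,p,q,A,B$ determine $m,m'$, and hence $s_1+s_2$ modulo $\ZZ$. So two admissible values of $s_1$ differ by an element of $g^{-1}\ZZ$. This element also lies in $G^{-1}\ZZ$, since $\iota f_1$ is integral at both ends. Thus at most $\gcd(g,G) \le \sqrt{gG}$ families share these five numbers.

We may assume $A \ge B$. Write
\[
p/g = p_1x_1, \qquad q/g = p_2x_2, \qquad A/G = r_1y_1, \qquad B/G = r_2y_2,
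\]
where the $x_i$ are the greatest common divisors of the left hand sides with $(A+B)/G$, and the $y_i$ those with $(p+q)/g$. Then there are positive integers $s,t$ with
\begin{equation}
\label{eq:system}
p_1x_1+p_2x_2 \ = \ y_1y_2t,
\qquad\qquad
r_1y_1+r_2y_2 \ = \ x_1x_2s .
\end{equation}
Our equation becomes $\iota st = kgGH$ with $H := p_1p_2r_1r_2$. As $H$ is coprime to $st$, we get $\iota=jH$ and $kgG=jst$ with an integer $j \le N/H$. In both equations~\eqref{eq:system}, the first summand is at least as large as the second. Multiplying them yields
\begin{equation}
\label{eq:size}
p_1r_1 \ < \ x_2y_2st \ \le \ 4p_1r_1 .
\end{equation}
In particular $jst \le 4N$. So a solution of~\eqref{eq:system} accounts for at most a constant times
\[
N^\varepsilon \sum_{j \le N/H} \sqrt{jst}
\ \ll \ \frac{N^{3/2+\varepsilon}\sqrt{st}}{H^{3/2}}
\ \ll \ \frac{N^{3/2+\varepsilon}}{(p_2r_2x_2y_2)^{3/2}\,st}
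\]
families. By~\eqref{eq:size}, we have $r_1 \le s\sqrt{x_2y_2}$ or $p_1 \le t\sqrt{x_2y_2}$. The system, its coprimality conditions and the last bound are symmetric under exchanging $(p_i,x_i,t)$ with $(r_i,y_i,s)$. So we treat the first case only.

Fix $p_2,r_2,x_2,y_2,t \le 4N$ and a dyadic range $S \le s<2S$. Eliminating $y_1$ gives
\[
x_1(x_2y_2st-p_1r_1) \ = \ r_1p_2x_2+r_2y_2^2t .
\]
Thus, for each $r_1 \le 2S\sqrt{x_2y_2}$, there are $O(N^\varepsilon)$ values of $x_1$. As $x_1x_2$ is coprime to $r_1$, the second equation of~\eqref{eq:system} then determines $s$ modulo $r_1$, leaving at most $1+S/r_1$ values. These choices determine $y_1$ and $p_1$. We get $O(N^\varepsilon S\sqrt{x_2y_2})$ solutions, and hence
\[
O\left(\frac{N^{3/2+\varepsilon}}{(p_2r_2)^{3/2}x_2y_2t}\right)
\]
families. Summation over the fixed quantities costs only a power of $\log N$.
\end{proof}

\begin{lemma}
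\label{lem:rest}
For given $\iota$, there are $O(\iota^\varepsilon)$ families of Picard number one that are neither dihedral nor of a type $(p,q)$.
\end{lemma}

\begin{proof}
In the parabolic case, $n := 1/a$ divides $\iota$, and $n$ together with the platonic triple leaves $O(1)$ families. For the triple $(q,2,2)$ we have $m=n/q$. So the piece of multiplicity $q$ takes a value in $(1+n)/q+\ZZ$ at $u=1$. Hence $q \mid \iota(n+1)$.

In the elliptic case put $q := l_r$. All other multiplicities divide $60$. Thus
\[
\alpha := 60q\ell,
\quad
\beta := 60(\ell'-\ell),
\quad
n := 60qm,
\quad
n' := 60qm',
\quad
k := 60(m+m')
\]
are integers with $n+n'=kq$. By Remark~\ref{rem:rho1}, the numbers $\alpha>0$ and $\beta \ge 0$ are bounded. Integrality of $\iota a$, $\iota b$ and $\iota u_0$ means
\[
n \mid \iota\alpha, \qquad n' \mid \iota(\alpha+\beta q), \qquad k \mid \iota\beta .
\]
For $\beta=0$, this leaves $O(\iota^\varepsilon)$ pairs $n,n'$. For $\beta>0$, it leaves $O(\iota^\varepsilon)$ pairs $n,k$, and then $n'$ divides $\iota(k\alpha+\beta n)$. In both cases $q \mid n+n'$. Finally, $m$, $m'$ and the multiplicities leave $O(1)$ choices for the $s_i$ modulo $\ZZ$.
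\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rho1count}]
The dihedral surfaces are KRS and SE by Remark~\ref{rem:three}. So the three lemmas give the statement on $\nu$, $\nu_\KRS$ and $\nu_\SE$.

For $\nu_\KE$ we go through Proposition~\ref{prop:KE}, with all counts up to $O(N)$. Series~4 to~7 are negligible. In Series~1, odd $d$ contribute $4\pi^{-2}N\log N$ and even $d$ contribute $\pi^{-2}N\log N$. In Series~2 and~3 we have $p \ll \sqrt N$, and there are $wN/p^2+O(1)$ values of $n$ for each $p$. Moreover, with Euler's function $\varphi$, the sum of $\varphi(p)/p^2$ over the $p \le Y$ in one of the following classes is $\gamma\pi^{-2}\log Y+O(1)$. The constants are
\[
\begin{array}{c|c|c|c|c}
& p \text{ odd} & p \equiv 2 \bmod 4 & p \equiv 4 \bmod 8 & 8 \mid p \\ \hline
\gamma & 4 & 1 & 1/2 & 1/2 \\
w \text{ in Series 2} & 3/2 & 3 & 2 & 2 \\
w \text{ in Series 3} & 0 & 0 & 4 & 2
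\end{array}
\]
For $p>4$, there are $\varphi(p)/2$ and $\varphi(p)/4$ classes $d$, respectively. So Series~2 and~3 contribute $11/4$ and $3/8$ times $\pi^{-2}N\log N$. Finally, $5+11/4+3/8=65/8$.
\end{proof}

\section{Counting by Gorenstein index}

From now on the Picard number is arbitrary and $L_0 \ge L_1 \ge \cdots$. The point of this section is that a single fibre has few components compared to the Gorenstein index $\iota$. Note that $a,b \in \iota^{-1}\ZZ$.

\begin{lemma}
\label{lem:poly}
We have $a,b \ll \iota^3$ and $l_{ij} \ll \iota^4$.
\end{lemma}

\begin{proof}
Each piece joins two points of $\iota^{-1}\ZZ^2$, so $l_{ij} \le \iota(a+b)$. It remains to bound $b$, where we may assume $b \ge a$ and $b>1$. Then $\delta(b)=0$. Near $b$, write $f_0 = 1/l+su$ and $\delta-f_0 = \chi+s'u$. Here $\chi \le 1$, and the denominator $M$ of $s'$ is at most $2L_1 \le 8\iota$. We have
\[
\frac{1}{lM} \ \le \ -(s+s') \ = \ \frac{1/l+\chi}{b} \ \le \ \frac2b .
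\]
If all fibres $i \ge 1$ are irreducible, then $\chi \le 0$ and $b \le M$.

Otherwise, Remark~\ref{rem:basic} provides a reducible fibre with $L_i \le 3$. So two slopes of $\delta$ differ by at least $1/6$. This gives $1/6 \le 4/a$, that is, $a \le 24$. The maximum of $f_0+s'u$ on $I$ is positive and is attained at a vertex of the graph of $f_0$. Hence
\[
\frac{1}{\iota M} \ \le \ \max_I \, (f_0+s'u) \ \le \ \frac1l - (s+s')a \ \le \ \frac{2M+48}{b}.
\qedhere
\]
\end{proof}

The following argument applies the classical idea for bounding lattice points on convex curves~\cite{Ja} to a broken line and to its dual at the same time.

\begin{proposition}
\label{prop:components}
For $\iota \ge 2$, every fibre has $O(\iota^{1/3}\log\iota)$ components. Up to integral linear functions, there are $\exp(O(\iota^{1/3}\log^2\iota))$ possibilities for each $f_i$.
\end{proposition}

\begin{proof}
By symmetry, we only count the pieces $(l_1,d_1),\ldots,(l_n,d_n)$ of $f_i$ occurring for $u>0$, listed from left to right. Let the pieces $j$ and $j+1$ meet at $(U_j,V_j)/\iota$. Then $U_j,V_j \in \ZZ$ and $0<U_1<U_2<\cdots$. For $s_j := d_j/l_j$ and $\sigma_j := V_j/U_j$ we have
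\[
\sigma_j \ = \ s_j+\frac{\iota}{l_jU_j} \ = \ s_{j+1}+\frac{\iota}{l_{j+1}U_j}.
\]
As the $s_j$ decrease strictly, so do the $l_j$, and
\[
s_j-s_{j+1} = \frac{\iota\,(l_j-l_{j+1})}{U_jl_jl_{j+1}},
\qquad
\sigma_{j-1}-\sigma_j = \frac{\iota\,(U_j-U_{j-1})}{l_jU_{j-1}U_j}.
\]
The numbers $(U_j-U_{j-1})s_j = V_j-V_{j-1}$ and $(l_j-l_{j+1})\sigma_j = d_j-d_{j+1}$ are integers. Thus, for $2 \le j \le n-2$, both
\[
(U_j-U_{j-1})(U_{j+1}-U_j)(s_j-s_{j+1}),
\qquad
(l_{j-1}-l_j)(l_j-l_{j+1})(\sigma_{j-1}-\sigma_j)
\]
are positive integers. Multiplying them, we obtain
\[
1 \ \le \ \iota^2 \left(\frac{U_{j+1}}{U_{j-1}}-1\right)^3 \left(\frac{l_{j-1}}{l_{j+1}}-1\right)^3 .
\]
So $U_j/l_j$ grows by a factor of at least $1+\iota^{-1/3}$ every two steps. Lemma~\ref{lem:poly} gives $1 \le U_j,l_j \ll \iota^4$, and the first assertion follows.

The slopes of $f_i$ differ by at most $4\iota$. Having moved one of them into $[0,1)$, we see that all $l_{ij}$ and $|d_{ij}|$ are $O(\iota^5)$. This gives the second assertion.
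\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
We use the Hardy-Ramanujan formula for the number of partitions,
\[
\mathrm{p}(n) \ \sim \ \frac{e^{\pi\sqrt{2n/3}}}{4\sqrt3 \, n}.
\]
Fix $\iota \ge 2$. Call a family of index $\iota$ \emph{principal} if all fibres are reduced and $a=b=1/\iota$. Then $\delta=2-2\iota|u|$. So the principal families correspond to the partitions $4\iota=k_0+\cdots+k_r$ with $r \ge 2$; compare the hypersurfaces studied in~\cite{LiuPe}. Here $\delta$ is even, and the numbers $c_i$ from the proof of Proposition~\ref{prop:crit} are proportional to the $k_i$. Thus a principal family is KE if and only if all $k_i<2\iota$. This holds for $\mathrm{p}(4\iota)-O(\iota\,\mathrm{p}(2\iota))$ partitions.

A non-principal family has $\delta(0) \le 3/2$ or $1/a+1/b \le 3\iota/2$. In both cases, \eqref{eq:bend} shows that the bends of its reduced fibres add up to at most $3\iota$. There are at most three further critical fibres. By Proposition~\ref{prop:components} and Remark~\ref{rem:basic}, the number of non-principal families is at most
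\[
\mathrm{p}(3\iota)\exp\bigl(O(\iota^{1/3}\log^2\iota)\bigr)
\ = \ \exp\bigl(\pi\sqrt{2\iota}+O(\iota^{1/3}\log^2\iota)\bigr).
\]
Summing over $\iota \le N$ proves the upper bound for $\lambda-\lambda_\bullet$. It also shows that $\lambda$ and $\lambda_\bullet$ are asymptotic to $\sum_{\iota \le N}\mathrm{p}(4\iota)$, which yields the stated formula.

For the lower bound, let $\iota \in \{N-1,N\}$ be odd. Take $f_0=(1+u)/2$ and reduced fibres whose bends form any partition of $3\iota$ into at least two parts. We can adjust the slopes such that $\delta=\frac32(1-\iota|u|)$. This gives $\mathrm{p}(3\iota)-1$ families of index $\iota$. By Corollary~\ref{cor:obstruction}, they are neither KRS nor SE.
\end{proof}

\section{Counting by log discrepancy}

We show that a $1/k$-log canonical surface which is KRS or SE is determined, up to few choices, by one convex lattice chain, whereas two such chains can be chosen almost independently if stability is not required.

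By B\'ar\'any and Pach~\cite{BaPa}, there are $\exp(O(V^{1/3}))$ convex lattice polygons of area at most $V$ up to affine unimodular equivalence. A box with $V$ lattice points contains at most $V^3$ members of each class. So it contains $\exp(O(V^{1/3}))$ sets of lattice points in strictly convex position. This applies to the pieces of an $f_i$: each of them is the only piece maximizing $lf_i(u)-du$ for a suitable $u$.

\begin{definition}
A \emph{$k$-chain} is a non-empty sequence of primitive points $(x_j,y_j) \in \ZZ^2$ with
\[
1 \le x_1<\cdots<x_n \le k,
\qquad\qquad
0 < y_j \le k+(k-1)x_j,
\]
such that the broken line through $(-1,1),(x_1,y_1),\ldots,(x_n,y_n)$ has strictly decreasing slopes. We denote the number of $k$-chains by $F(k)$.
\end{definition}

\begin{proposition}
\label{prop:lower}
For $k \ge 2$ we have $2^{k-\sqrt k}-1 \le F(k) \le e^{O(k)}$ and
\[
\mu(k) \ \ge \ \frac{F(k)^2}{6k},
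\qquad\qquad
\mu_\KRS(k), \ \mu_\SE(k) \ \ge \ \frac{F(k)}{2}.
\]
Moreover, $\log\mu_\KE(k) \gg k^{2/3}$ for large $k$.
\end{proposition}

\begin{proof}
All $k$-chains lie in $[1,k] \times [1,k^2]$, which gives the upper bound for $F(k)$. The points $(x,1+x(k-x))$ with $\sqrt k \le x \le k$ are primitive. The line through two of them has height $(x+1)(x'+1)-k>1$ over $-1$. So each non-empty set of these points is a $k$-chain.

There are at least $F(k)^2/k$ ordered pairs of chains $(x_j,y_j)$, $(x_j',y_j')$ with the same last abscissa. For such a pair, the points $(x_j,y_j)$, $(x_j',-y_j')$ and $(-1,\pm1)$ are the vertices of a convex polygon with the origin in its interior. Let $f_0$ be the minimum of the pieces $(x_j,y_j)$ and $(x_j',-y_j')$, and put $f_{1,2} := 1+\min(0,\pm u)$. The polar polygon is $\{|u|-1 \le v \le f_0(u)\}$. Thus every piece occurs, and we have a datum on the interval where $\delta=f_0+1-|u|$ is non-negative. The bounds on $y_j,y_j'$ say $\delta(\mp 1/k) \ge 0$, and $L_0 \le k$. So the surfaces are $1/k$-log canonical. A family arises from at most six pairs, according to the choice of the fibre $f_0$ and the reflection.

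Given a single chain, let $f_0$ instead be the minimum of $1-u$ and the pieces $(y_j,x_j)$, and put $f_{1,2} := (1 \pm u)/2$. Then $\delta=f_0$ and $I=[-1/x_n,1]$. Each vertex of the broken line has a strict upper supporting line $y=(1+xu)/v$ with $v>0$, so every piece occurs. Evaluating at the ends of $I$ gives $A_0(l,d) \ge 1/k$ for $d \ne 0$, and $A_0(1,0) \ge f_0(1-1/k) \ge 1/k$. So the surfaces are $1/k$-log canonical. They are KRS and SE by Remark~\ref{rem:three}, and a family arises at most twice.

Finally, $[0,k/2]^2$ contains $\gg k^{2/3}$ lattice points on the graph of a decreasing, strictly concave function~\cite{Ja}. Averaging over the integral translations from $[1,k/2]^2$, we find such a set in $[1,k]^2$ consisting of $\gg k^{2/3}$ primitive points $(d,l)$. For any non-empty subset, put $f_0 := \min (1-d|u|)/l$ and $f_{1,2} := (1 \pm u)/2$. As before, every piece occurs. We have $a=b \ge 1/k$ and $L_0 \le k$, and $\delta=f_0$ is even. So we obtain pairwise distinct $1/k$-log canonical KE families.
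\end{proof}

\begin{proposition}
\label{prop:upper}
Consider the $1/k$-log canonical families that are KRS or SE. Their number is at most $F(k)\exp(O(k^{2/3}))$. At most $\exp(O(k^{2/3}))$ of them are KE or have fewer than three non-reduced fibres.
\end{proposition}

\begin{proof}
By~\eqref{eq:bend}, there are $\exp(O(\sqrt k))$ choices for the bends of the reduced fibres. By Remark~\ref{rem:basic}, it remains to count the possible $f_0,f_1,f_2$ up to integral linear functions.

\medskip
\noindent
\emph{Step 1.}
Fix $i$, put $g := \delta-f_i$ and let $s$ be the right slope of $g$ at zero. Each piece $(l,d)$ of $f_i$ satisfies $0 \le \delta \le (1+du)/l+g(0)+su$ on $I$. Evaluating at $u=\pm1/k$ and using Corollary~\ref{cor:obstruction}, we get
\begin{equation}
\label{eq:box}
|d+sl| \ \le \ k\,(1+lg(0)) \ \le \ k\max(1,L_i\delta(0)) \ \le \ 3k .
\end{equation}
We may assume $0 \le s<1$. If $L_i \le 8k$, then the pieces lie in a box with $O(k^2)$ lattice points, leaving $\exp(O(k^{2/3}))$ choices for $f_i$. By Remark~\ref{rem:basic} and Corollary~\ref{cor:obstruction}, we do have $L_i \le 8k$, except possibly when $i=0$ and $L_1=L_2=2$.

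\medskip
\noindent
\emph{Step 2.}
From now on let $i=0$ and $L_1=L_2=2$. Then $g(0)=0$, and $s$ is an integer, so $s=0$. Hence $g \le 0$ and $f_0 \ge \delta \ge 0$. By~\eqref{eq:box}, all pieces of $f_0$ have $|d| \le k$. Reflecting if necessary, we assume that $f_0$ attains its maximum at some $u^* \ge 0$. We have
\[
f_0(u^*) \ = \ A_0(1,0) \ \ge \ 1/k .
\]
In the KE case, the concave density $\delta$ has mean zero, so $b \le 2a$. Concavity of $f_0 \ge 0$ then gives $f_0(u^*) \le 3f_0(0)$, hence $L_0 \le 3k$, and Step~1 applies. This proves the second assertion.

\medskip
\noindent
\emph{Step 3.}
We claim that
\begin{equation}
\label{eq:slope}
u \ \le \ 1+2f_0(u) \qquad \text{for all } u \in I.
\end{equation}
This is clear for $u \le 1$. Write $g=\chi+s'u$ near $b$, where $s' \le 0$. If $s'=0$, then $g$ vanishes on $[0,b]$. So $b=1$ or $b$ is the zero of a piece of $f_0$, and in both cases $b \le 1$. If $s'<0$, then either $\chi \in \{0,1\}$ and $s' \le -1$, or $\chi=1/2$ and $s' \le -1/2$. Thus $f_0 \ge -g \ge (u-1)/2$ for $u \ge 1$, proving the claim.

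\medskip
\noindent
\emph{Step 4.}
A piece $(l,d)$ of $f_0$ with $d \le 0$ satisfies $1/k \le f_0(u^*) \le 1/l$. So the pieces with $d \le 0$ or $l \le 4d$ lie in a box with $O(k^2)$ lattice points, and there are $\exp(O(k^{2/3}))$ choices for them.

To each remaining piece we assign the primitive point $(x,y) := (d,l-4d)$. Then $1 \le x \le k$ and $y>0$. From~\eqref{eq:slope} we infer
\[
l \ \le \ \frac{1+du^*}{f_0(u^*)} \ \le \ k(1+d)+2d,
\]
hence $y \le k+(k-2)x$. Choose an interior point $u \in I$ at which only the given piece equals $f_0$. The line
\[
y \ = \ \frac{1+xu}{f_0(u)}-4x
\]
passes through the given point and strictly above all the other ones. By~\eqref{eq:slope} it has height at least two over $x=-1$, so it passes above $(-1,1)$ as well. Thus our points, if there are any, form a $k$-chain. This leaves $F(k)+1$ choices for the remaining pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
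Propositions~\ref{prop:lower} and~\ref{prop:upper} give $\log\mu_\KE(k) \asymp k^{2/3}$ and
\[
\frac{F(k)}{2} \ \le \ \mu_\KRS(k), \, \mu_\SE(k) \ \le \ F(k)\,e^{O(k^{2/3})},
\qquad
F(k) \ \le \ \sqrt{6k\,\mu(k)} .
\]
Together with the bounds for $F(k)$, this yields all asserted estimates. By Remark~\ref{rem:three}, a family with exactly one of the properties KRS and SE has fewer than three non-reduced fibres. There are $\exp(O(k^{2/3}))$ such families, and so $\mu_\KRS(k) \sim \mu_\SE(k)$.
\end{proof}

\end{document}
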